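\documentclass[a4paper,reqno]{amsart}
\usepackage[totalwidth=14cm,totalheight=22cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\AdS}{\mathbb A\mathrm d\mathbb S}
\newcommand{\SL}{\mathrm{SL}(2,\R)}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\hD}{\widehat{\mathcal D}}
\newcommand{\cH}{\mathcal H}
\newcommand{\tS}{\widetilde\Sigma}
\newcommand{\Cid}{C^1_{\mathrm{id}}(S)}
\newcommand{\dA}{\,d\mathrm A}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Volume, mean curvature and $L^1$-energy]{On the volume of Anti-de Sitter convex cores:\\ a short proof of the comparison with the $L^1$-energy}
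\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonsante, Seppi and Tamburelli proved that the volume of the convex core of a maximal globally hyperbolic Anti-de Sitter three-manifold is comparable to the least $L^1$-energy of a map between its left and right hyperbolic surfaces. We give a short proof, with the same constants, by comparing both quantities with the total mean curvature of one smooth convex Cauchy surface. The volume is estimated along the normal geodesics of this surface, and the energy by its Gauss maps and Stokes' theorem. No measured lamination appears and no partial differential equation is solved.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed oriented surface of genus at least two. Mess \cite{Mess} showed that maximal globally hyperbolic Anti-de Sitter structures on $S\times\R$ correspond to pairs of points of Teichm\"uller space, as quasi-Fuchsian structures do. In the quasi-Fuchsian case, Brock \cite{Brock} compared the volume of the convex core with the Weil--Petersson distance between the two points. Bonsante, Seppi and Tamburelli \cite{BST} discovered that in the Anti-de Sitter case this distance must be replaced by an $L^1$-energy. This note gives a simpler proof of their theorem.

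\subsection*{$L^1$-energies and total mean curvature}
Given hyperbolic metrics $h,h'$ on $S$, let $M_{h,h'}$ be the corresponding Anti-de Sitter manifold and $\cC(M_{h,h'})$ its convex core. Let $\Cid$ be the set of $C^1$ maps $f:(S,h)\to(S,h')$ homotopic to the identity. If $s_1,s_2$ are the singular values of $df$, put $\|df\|=(s_1^2+s_2^2)^{1/2}$ and $\|df\|_1=s_1+s_2$. The \emph{$L^1$-energy} and the \emph{$1$-Schatten energy} are
\[
E_d(f)=\int_S\|df\|\dA_h,\qquad E_{Sch}(f)=\int_S\|df\|_1\dA_h .
\]

\begin{thmx}[Bonsante--Seppi--Tamburelli]\label{thm:main}
For all hyperbolic metrics $h,h'$ on $S$,
\[
\frac14\inf_{\Cid}E_d-\frac{\sqrt2}{2}\pi|\chi(S)|\le\Vol(\cC(M_{h,h'}))\le\frac{\pi^2}{2}|\chi(S)|+\frac{\sqrt2}{4}\inf_{\Cid}E_d .
\]
\end{thmx}

The last coefficient is stated as $\sqrt2/2$ in \cite[Theorem A]{BST}, but the argument there also yields $\sqrt2/4$.

We deduce the theorem from two estimates on convex Cauchy surfaces (Definition \ref{def:convex}). If such a surface $\Sigma$ has principal curvatures $a,b\ge0$, its \emph{total mean curvature} is
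\[
\cH(\Sigma)=\int_\Sigma(a+b)\dA_\Sigma .
\]

\begin{thmx}\label{thm:volume}
For every $\delta>0$ there is a convex Cauchy surface $\Sigma\subset M_{h,h'}$ with
\[
\frac12\cH(\Sigma)-\delta\le\Vol(\cC(M_{h,h'}))\le\frac12\cH(\Sigma)+\frac{\pi^2}{2}|\chi(S)| .
\]
\end{thmx}

\begin{thmx}\label{thm:energy}
Let $\Sigma\subset M_{h,h'}$ be any convex Cauchy surface.
\begin{enumerate}
\item Some $m\in\Cid$ satisfies $E_d(m)\le2\cH(\Sigma)+2\sqrt2\pi|\chi(S)|$.
\item Every $f\in\Cid$ satisfies $2\cH(\Sigma)\le E_{Sch}(f)\le\sqrt2E_d(f)$.
\end{enumerate}
\end{thmx}

\subsection*{Techniques involved in the proofs}
The only earlier proof known to us is that of \cite{BST}; later work on volumes, such as \cite{MT,Lem}, addresses other questions. The lower bound in \cite{BST} uses the pleated boundary of the core, earthquakes and their approximation by twists, a volume formula of Benedetti and Bonsante \cite[Section 8.2.3]{BB}, and the foliation of the ends by surfaces of constant curvature \cite{BBZ11}. The upper bound uses the existence of a maximal surface, the theorem of Trapani and Valli \cite{TV} on minimal Lagrangian maps, and the convexity of $E_{Sch}$ (see \cite{BMS}).

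None of these results is used here. We need only Mess' construction of $M_{h,h'}$ and textbook differential geometry. The main new point is Theorem \ref{thm:energy}(2), which comes from applying Stokes' theorem to one explicit $1$-form. It holds for every convex Cauchy surface and every $C^1$ map in the homotopy class, so no optimal surface or optimal map has to be found.

Several ideas are borrowed. The plan of the lower bound, which is to subtract the volume of one end from a region of known volume, is that of \cite{BST}, with a smooth surface in place of a pleated one. Lemma \ref{lem:inner} is a Steiner formula, the smooth counterpart of the formula in \cite{BB}. Lemma \ref{lem:outer} replaces \cite[Proposition G]{BST} by the comparison argument of Heintze and Karcher \cite{HK}, whose Lorentzian version is in \cite{TG}. The Gauss maps and their differentials are due to Mess and to Krasnov and Schlenker \cite{KS}. Smooth convex surfaces near the core were constructed by successive approximations in \cite[Section 6]{BBZ07}. We obtain them instead as level sets of an integral modelled on the characteristic function of a convex cone \cite{Vin}. All these steps are proved below.

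\subsection*{Organization of the paper}
Section \ref{sec:prelim} states the background results. Sections \ref{sec:volume} and \ref{sec:energy}, which are independent of each other, prove Theorems \ref{thm:volume} and \ref{thm:energy}. Theorem \ref{thm:main} is deduced at the end.

\section{Preliminaries on Anti-de Sitter geometry}\label{sec:prelim}

Let $V$ be the space of real $2\times2$ matrices, with the form $\ip XX=-\det X$ of signature $(2,2)$. Left and right multiplications by elements of $\SL$ are isometries of $V$. We work in the quadric $\SL\subset V$, the double cover of $\AdS^3=\mathrm{PSL}(2,\R)$.

\subsection{Maximal globally hyperbolic manifolds}
Let $\rho,\rho'$ be the holonomies of $h,h'$, defined on $\Gamma=\pi_1(S)$. The circle homeomorphism conjugating $\rho$ to $\rho'$ has a graph in $\partial\AdS^3\cong\mathbb{RP}^1\times\mathbb{RP}^1$. This graph lifts to two opposite cones $\pm\Lambda\subset V\setminus\{0\}$ of null vectors. In coordinates $(v,w)\in\mathbb C^2\cong V$ in which the form is $|v|^2-|w|^2$,
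\[
\Lambda=\{s(e^{i\theta},e^{i\tau(\theta)}):s>0,\ \theta\in\R/2\pi\mathbb Z\}
\]
for a continuous function $\tau$. Let $\gamma\in\Gamma$ act on $V$ by $X\mapsto\pm\rho(\gamma)X\rho'(\gamma)^{-1}$, with the sign that preserves $\Lambda$. Consider the open convex cone
\[
\hD=\{X\in V:\ip X\xi<0\text{ for all }\xi\in\Lambda\}.
\]
The domain of dependence and the convex hull of the graph lift isometrically to
\[
\cD=\hD\cap\SL,\qquad\cC=\mathrm{conv}(\Lambda)\cap\SL .
\]

\begin{theorem}[\cite{Mess}; see also \cite{BBZ07,BS}]\label{thm:mess}
The group $\Gamma$ acts freely and properly on the contractible domain $\cD$, with quotient $M=M_{h,h'}$. The set $\cC$ lies in $\cD$. Its quotient $\cC(M)$ is compact and meets every inextensible causal curve of $M$.
\end{theorem}

The duality between $\cC$ and $\cD$ is standard. We recall its proof.

\begin{lemma}\label{lem:dual}
All vectors of $\hD$ are timelike, and all nonzero null vectors in its closure lie in $\Lambda$. A point $p\in\cD$ lies in $\cC$ if and only if $\ip pq\le0$ for every $q\in\cD$.
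\end{lemma}

\begin{proof}
Let $X=(v,w)\ne0$ with $|v|\ge|w|$, and let $\xi=(e^{i\theta},e^{i\tau(\theta)})$ with $\theta=\arg v$. Then $\ip X\xi\ge|v|-|w|\ge0$, and $\ip X\xi=0$ only if $X=|v|\xi$. This proves the first sentence. Hence $\R_{>0}\cD=\hD$. This cone is nonempty, so the convex cone $\mathrm{conv}(\Lambda)\cup\{0\}$ is closed and $\hD$ is dense in its polar. The bipolar theorem gives the second sentence.
\end{proof}

\subsection{Convex Cauchy surfaces}
A \emph{Cauchy surface} is a smooth spacelike surface met exactly once by every inextensible causal curve. We use three general facts about globally hyperbolic manifolds \cite[Chapter 14]{ON}; the third is Theorem 14.44 there.
\begin{enumerate}
\item[(G1)] An inextensible causal curve leaves every compact set, in both directions.
\item[(G2)] Every Cauchy surface $\Sigma$ is homeomorphic to $S$ and is a deformation retract of $M$.
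\item[(G3)] Every point of $M\setminus\Sigma$ is reached by a geodesic leaving $\Sigma$ orthogonally, with no focal point of $\Sigma$ before its endpoint.
\end{enumerate}

Write $\tS$ for the preimage of $\Sigma$ in $\cD$. Since $\hD$ is a convex cone of timelike vectors, two distinct points of $\tS$ are joined by a geodesic segment in $\cD$. This segment cannot be causal, so
\begin{equation}\label{eq:acausal}
\ip p{p'}<-1\qquad\text{for distinct }p,p'\in\tS .
\end{equation}
We regard a unit normal field of $\Sigma$ as a map $n:\tS\to V$. The shape operator is $B=dn$, and we call its eigenvalues $a,b$. The curvature of $\Sigma$ is $-1-ab$, so Gauss--Bonnet gives
\begin{equation}\label{eq:GB}
\int_\Sigma(1+ab)\dA_\Sigma=2\pi|\chi(S)| .
\end{equation}

\begin{defi}\label{def:convex}
A Cauchy surface $\Sigma$, with a chosen unit normal $n$, is \emph{convex} if
\begin{equation}\label{eq:convex}
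\ip{n(p)}X\le0\qquad\text{for all }p\in\tS\text{ and }X\in\tS\cup\Lambda .
\end{equation}
The component of $M\setminus\Sigma$ into which $n$ points is the \emph{inner side} $I(\Sigma)$. The other is the \emph{outer side} $O(\Sigma)$.
\end{defi}

In this case the function $\ip{n(p)}\cdot$ on $\tS$ has a maximum at $p$, where its Hessian is $-B$. Therefore $a,b\ge0$.

\section{Volume and total mean curvature}\label{sec:volume}

\subsection{Smooth neighborhoods of the convex core}

\begin{lemma}\label{lem:smooth}
For every $\delta>0$, the core $\cC(M)$ has a compact neighborhood $K$ with $\Vol(K)\le\Vol(\cC(M))+\delta$ which is the region between two disjoint convex Cauchy surfaces $\Sigma_-$ and $\Sigma_+$, whose normals point into $K$.
\end{lemma}

\begin{proof}
Fix a smooth convex function $\psi:\R\to[0,\infty)$ vanishing exactly on $(-\infty,0]$, and put
\[
F(p)=\int_{\cD}\psi(\ip pq)\,d\Vol(q),\qquad p\in\hD .
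\]
For $p$ in a compact subset of $\hD$, only a bounded set of points $q$ contributes. Otherwise, rescaling the points $q$ and using Lemma \ref{lem:dual}, we would obtain in the limit $p\in\hD$ and $\xi\in\Lambda$ with $\ip p\xi\ge0$. So $F$ is smooth, convex and $\Gamma$-invariant. By Lemma \ref{lem:dual}, it induces a function on $M$ vanishing exactly on $\cC(M)$.

Let $p\in\cD\setminus\cC$. Then $dF_p=\ip Q\cdot$, where $Q=\int_{\cD}\psi'(\ip pq)\,q\,d\Vol(q)$ is a positive combination of points $q\in\cD$ with $\ip pq>0$. Thus $Q\in\hD$ and $\ip Qp>0$. The gradient of $F|_{\cD}$ at $p$,
\[
G=Q+\ip Qp\,p ,
\]
therefore lies in $\hD$. In particular it is timelike.

Take a compact neighborhood $N$ of $\cC(M)$ and $0<\epsilon<\min_{\partial N}F$. Consider $F$ along a future-directed inextensible causal curve. It vanishes somewhere by Theorem \ref{thm:mess}. It has no positive local maximum because $G$ is timelike, and it exceeds $\epsilon$ in both directions by (G1). So it takes the value $\epsilon$ exactly twice: first while decreasing, with $G$ future-directed, and then while increasing, with $G$ past-directed.

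The time orientation of $G$ thus splits the spacelike surface $\{F=\epsilon\}$ into two Cauchy surfaces $\Sigma_\mp$. The region between them is $K=\{F\le\epsilon\}\subset N$. These compact sets decrease to $\cC(M)$ as $\epsilon\to0$, which gives the volume bound for small $\epsilon$.

The normal $n=G/\sqrt{-\ip GG}$ points into $K$, since $dF(n)<0$. It satisfies \eqref{eq:convex} for $X\in\Lambda$, since $G\in\hD$. Finally, for $p,p'$ in the same surface $\tS_\pm$, inequality \eqref{eq:acausal} and the convexity of $F$ give
\[
\ip G{p'}=\ip Q{p'}+\ip Qp\ip p{p'}\le\ip Q{p'-p}\le F(p')-F(p)=0 .\qedhere
\]
\end{proof}

\subsection{Volume of the two sides of a convex surface}
Let $\Sigma$ be a convex Cauchy surface. Its normal exponential map lifts to $\Phi(p,t)=\cos t\,p+\sin t\,n(p)$, whose Jacobian is
\begin{equation}\label{eq:jac}
j(p,t)=(\cos t+a\sin t)(\cos t+b\sin t).
\end{equation}
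Focal points correspond to zeros of $j$.

\begin{lemma}\label{lem:inner}
If $\cC(M)\subset I(\Sigma)$, then
\[
\Vol(\cC(M))\le\frac{\pi^2}2|\chi(S)|+\frac12\cH(\Sigma)\le\Vol(I(\Sigma)).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:convex}, $\Phi$ maps $\tS\times(0,\pi/2)$ into $\cD$. It is injective there. Indeed, if $\Phi(p,t)=\Phi(p',t')$ with $p\ne p'$, then pairing with $p'$ and using \eqref{eq:acausal} and \eqref{eq:convex} gives
\[
-\cos t'=\cos t\,\ip p{p'}+\sin t\,\ip{n(p)}{p'}<-\cos t ,
\]
while pairing with $p$ gives the opposite inequality. So $\Phi$ induces a diffeomorphism of $\Sigma\times(0,\pi/2)$ onto an open set $R\subset I(\Sigma)$. By \eqref{eq:jac} and \eqref{eq:GB},
\[
\Vol(R)=\int_\Sigma\Big(\frac\pi4(1+ab)+\frac12(a+b)\Big)\dA_\Sigma=\frac{\pi^2}2|\chi(S)|+\frac12\cH(\Sigma).
\]
It remains to see that $\cC(M)\subset R$. By (G3), each $q\in\cC$ equals $\Phi(p,t)$ for some $p$ and $t>0$ with $\Phi(p,[0,t])\subset\cD$. Since $q\in\mathrm{conv}(\Lambda)$, we have $-\cos(t-s)=\ip q{\Phi(p,s)}<0$ for all $s\in[0,t]$. Hence $t<\pi/2$.
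\end{proof}

\begin{lemma}\label{lem:outer}
The outer side satisfies $\Vol(O(\Sigma))\le\frac{\pi^2}2|\chi(S)|$.
\end{lemma}

\begin{proof}
By (G3), each point of $O(\Sigma)$ is $\exp_p(tn)$ for some $p\in\Sigma$ and $t<0$ such that both factors in \eqref{eq:jac} are positive on $(t,0]$. At $-\pi/2$ these factors equal $-a$ and $-b$, which are nonpositive. Hence $t\ge-\pi/2$, and at $t$ both factors lie in $[0,\cos t]$. So $O(\Sigma)$ is covered by the image of a subset of $\Sigma\times[-\pi/2,0)$ on which $|j|\le\cos^2t$. The area formula gives $\Vol(O(\Sigma))\le\frac\pi4\mathrm{Area}(\Sigma)$, and $\mathrm{Area}(\Sigma)\le2\pi|\chi(S)|$ by \eqref{eq:GB}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:volume}]
Take $K$ and $\Sigma_\pm$ from Lemma \ref{lem:smooth}, and let $\Sigma=\Sigma_+$. Lemma \ref{lem:inner} gives the upper bound. Since $I(\Sigma_+)\subset K\cup O(\Sigma_-)$, Lemmas \ref{lem:inner} and \ref{lem:outer} also give
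\[
\frac{\pi^2}2|\chi(S)|+\frac12\cH(\Sigma)\le\Vol(K)+\Vol(O(\Sigma_-))\le\Vol(\cC(M))+\delta+\frac{\pi^2}2|\chi(S)| ,
\]
which is the lower bound.
\end{proof}

\section{$L^1$-energy and total mean curvature}\label{sec:energy}

We identify $\Hyp^2$ with either sheet of the hyperboloid $\{\det=1\}$ in $\mathfrak{sl}(2,\R)=\mathbf 1^\perp$, on which $\mathrm{PSL}(2,\R)$ acts by conjugation. Elements of $\Cid$ correspond to $(\rho,\rho')$-equivariant $C^1$ maps of $\Hyp^2$. Recall that $uu'+u'u=2\ip u{u'}\mathbf 1$ for $u,u'\in\mathfrak{sl}(2,\R)$.

\subsection{The Gauss maps}
Let $\Sigma$ be a convex Cauchy surface. Its Gauss maps $x,y:\tS\to\Hyp^2$ are
\[
x=np^{-1},\qquad y=p^{-1}n .
\]
They are equivariant for $\rho$ and $\rho'$ respectively, and $x=pyp^{-1}$.

Fix $p$ and an orthonormal basis $e_1,e_2$ of $T_p\tS$ with $Be_1=ae_1$ and $Be_2=be_2$. The vectors $u_i=p^{-1}e_i$ form an orthonormal basis of $T_y\Hyp^2$, and the vectors $pu_ip^{-1}$ form one of $T_x\Hyp^2$. All matrices below refer to these three bases.

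Left multiplication by $y$ is an isometry of $V$ with square $-1$ that preserves $\mathrm{span}(\mathbf 1,y)$. It therefore rotates $T_y\Hyp^2$ by a right angle. This defines an orientation of $\Sigma$, and we take $(e_1,e_2)$ positive, meaning that $yu_1=u_2$. Then $yu_2=-u_1$ and $[u_1,u_2]=-2y$. Differentiating $x$ and $y$, and using $u_iy=-yu_i$, we get
\[
p^{-1}dx(e_i)\,p=p^{-1}(Be_i)-yu_i,\qquad dy(e_i)=p^{-1}(Be_i)+yu_i .
\]
That is,
\begin{equation}\label{eq:gauss}
dx=\begin{pmatrix}a&1\\-1&b\end{pmatrix},\qquad dy=\begin{pmatrix}a&-1\\1&b\end{pmatrix}.
\end{equation}
Both determinants equal $1+ab>0$. So $x$ and $y$ descend to coverings $\Sigma\to(S,h)$ and $\Sigma\to(S,h')$. These induce isomorphisms of fundamental groups, hence are diffeomorphisms, and
\begin{equation}\label{eq:area}
x^*d\mathrm A_h=(1+ab)\dA_\Sigma .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:energy}(1)]
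The equivariant map $y\circ x^{-1}$ defines $m\in\Cid$. By \eqref{eq:gauss},
\[
(1+ab)\,dm=\begin{pmatrix}ab-1&-2a\\2b&ab-1\end{pmatrix}.
\]
Since $a,b\ge0$, it follows that
\begin{equation}\label{eq:dm}
(1+ab)\|dm\|=\sqrt{2(1+ab)^2+4(a-b)^2}\le\sqrt2(1+ab)+2(a+b).
\end{equation}
Now integrate over $\Sigma$, using \eqref{eq:area} and \eqref{eq:GB}.
\end{proof}

\subsection{A lower bound on the energy}
For $y,z\in\Hyp^2$ at distance $r$, let
\[
U(y,z)=-\exp_y^{-1}(z)\in T_y\Hyp^2
\]
be the gradient at $y$ of $\frac12d(\cdot,z)^2$. It is smooth in $(y,z)$ and equivariant under isometries. The formulas for Jacobi fields in $\Hyp^2$ give its two partial derivatives, with the limiting values understood at $r=0$:
\begin{itemize}
\item The covariant derivative $P$ in $y$ is the Hessian of $\frac12d(\cdot,z)^2$. It is symmetric, with eigenvalues $1$ and $r\coth r\ge1$.
\item The derivative $L:T_z\Hyp^2\to T_y\Hyp^2$ in $z$ has singular values $1$ and $r/\sinh r\le1$.
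\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:energy}(2)]
Let $\tilde f$ be the equivariant lift of $f$. On $\tS$, set
\[
U=U(y,\tilde f\circ x),\qquad W=pUp^{-1},\qquad\alpha=\ip W{dx}.
\]
The $\mathfrak{sl}(2,\R)$-valued function $U$ is $\rho'$-equivariant, so $W$ is $\rho$-equivariant, like $x$. Hence $\alpha$ descends to a $1$-form of class $C^1$ on $\Sigma$. We have
\begin{gather*}
d\alpha(e_1,e_2)=\ip{dW(e_1)}{dx(e_2)}-\ip{dW(e_2)}{dx(e_1)},\\
dW(e_i)=p\,\big(dU(e_i)+[u_i,U]\big)\,p^{-1}.
\end{gather*}
Only the component of $dW$ in $T_x\Hyp^2$ contributes. The bracket $[u_i,U]$ is a multiple of $y$, so it does not affect this component. By the chain rule, the component has matrix $P\,dy+T\,dx$, where $T=L\circ d\tilde f:T_x\Hyp^2\to T_y\Hyp^2$. Substituting \eqref{eq:gauss} and using $P_{12}=P_{21}$,
\begin{align*}
d\alpha(e_1,e_2)
&=\begin{pmatrix}1&b\end{pmatrix}P\begin{pmatrix}a\\1\end{pmatrix}
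-\begin{pmatrix}a&-1\end{pmatrix}P\begin{pmatrix}-1\\b\end{pmatrix}
+\det(dx)\,(T_{21}-T_{12})\\
&=2(aP_{11}+bP_{22})+(1+ab)(T_{21}-T_{12}).
\end{align*}
Here $P_{11},P_{22}\ge1$. The number $T_{21}-T_{12}$ is the trace of $T$ composed with a rotation, and $L$ does not increase lengths, so $|T_{21}-T_{12}|\le\|T\|_1\le\|df\|_1$. As $a,b\ge0$, we conclude that
\[
d\alpha(e_1,e_2)\ge2(a+b)-(1+ab)\,\|df\|_1\circ x .
\]
Stokes' theorem and \eqref{eq:area} now give $0\ge2\cH(\Sigma)-E_{Sch}(f)$. The remaining inequality follows from $\|df\|_1\le\sqrt2\|df\|$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Given $\delta>0$, take $\Sigma$ as in Theorem \ref{thm:volume}. By Theorem \ref{thm:energy}(1),
\[
\frac14\inf_{\Cid}E_d-\frac{\sqrt2}2\pi|\chi(S)|\le\frac12\cH(\Sigma)\le\Vol(\cC(M))+\delta ,
\]
and letting $\delta\to0$ gives the lower bound. By Theorem \ref{thm:energy}(2),
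\[
\Vol(\cC(M))-\frac{\pi^2}2|\chi(S)|\le\frac12\cH(\Sigma)\le\frac{\sqrt2}4\inf_{\Cid}E_d .\qedhere
\]
\end{proof}

\begin{remark}
Since $\det dm=1$, we have $\|dm\|_1^2=\|dm\|^2+2$, and \eqref{eq:dm} gives
\[
(1+ab)\|dm\|_1=2\sqrt{(1+ab)^2+(a-b)^2}\le2(1+ab)+2(a+b).
\]
The same proof therefore yields
\[
\frac14\inf_{\Cid}E_{Sch}-\pi|\chi(S)|\le\Vol(\cC(M))\le\frac14\inf_{\Cid}E_{Sch}+\frac{\pi^2}2|\chi(S)| .
\]
These are the inequalities of \cite[Theorem B]{BST}, where the infimum is also identified with the energy of the minimal Lagrangian map. If $ab\equiv1$, the identity above integrates to $E_{Sch}(m)=2\cH(\Sigma)$. So on a convex Cauchy surface of curvature $-2$, the first inequality of Theorem \ref{thm:energy}(2) is an equality for $f=m$, and $m$ minimizes $E_{Sch}$ on $\Cid$.
\end{remark}

\end{document}
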